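\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the equidistribution of periodic points for modular correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh proved that the isolated fixed points of an equidistributed sequence of modular correspondences are equidistributed. We give a short proof which needs no subanalytic geometry. The sum of a test function over the isolated fixed points of a group element is a Riemann integrable function of that element, by Sard's theorem, and the limit is then identified by invariance. We also compute the constant in the theorem.
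\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37A44, 22E40, 11F32

\section{Introduction} \label{intro}

Throughout, $\Gamma$ is a torsion-free lattice in a connected Lie group $G$, and $K$ is a compact subgroup of $G$. Put
$$\widehat X:=\Gamma\backslash G,\qquad \widetilde X:=G/K,\qquad X:=\Gamma\backslash G/K.$$
The action of $\Gamma$ on $\widetilde X$ is proper and free, so $\widetilde X\to X$ is a covering. Having a lattice, $G$ is unimodular. We choose the Haar measure $dg$ which induces a probability measure $\widehat\lambda$ on $\widehat X$, and we write $\lambda$ for the image of $\widehat\lambda$ in $X$.

If $g^{-1}\Gamma g$ and $\Gamma$ are commensurable, the double coset $\Gamma g\Gamma$ consists of finitely many cosets $\Gamma h$. Sending $\Gamma x$ to the points $\Gamma hx$ defines an {\it irreducible modular correspondence} on $\widehat X$, with graph $\{(\Gamma x,\Gamma gx):x\in G\}$. Finite sums of these are the {\it modular correspondences}. Thus a modular correspondence $\widehat T$ of {\it degree} $d$ is given by a list of cosets $\Gamma h_1,\ldots,\Gamma h_d$, possibly with repetitions, which is permuted by right multiplication by $\Gamma$, and
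$$\widehat T_*(\delta_{\Gamma x})=\sum_{i=1}^d\delta_{\Gamma h_ix}.$$
A sequence $\widehat T_n$ of degrees $d_n$ is {\it equidistributed} if $d_n^{-1}(\widehat T_n)_*(\delta_a)\to\widehat\lambda$ weakly for each $a\in\widehat X$.

The same formula with $x\in\widetilde X$ defines a modular correspondence $T$ on $X$, whose {\it lift} is $\widehat T$. Near $a=\Gamma x$, it has $d$ {\it branches} $\tau_i:\Gamma y\mapsto\Gamma h_iy$, where $y$ is close to $x$. The point $a$ is an {\it isolated fixed point} of $T$ if it is an isolated fixed point of some branch, and its {\it multiplicity} is the number of indices $i$ for which this happens. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Dinh \cite{Dinh}] \label{th_main}
There is a constant $s\geq0$, determined by $G$ and $K$, with the following property. Let $T_n$ be modular correspondences on $X$, of degrees $d_n$, whose lifts form an equidistributed sequence. Let $P_n$ be the family of isolated fixed points of $T_n$, listed with multiplicity. Then
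$${1\over d_n}\sum_{a\in P_n}\delta_a\longrightarrow s\lambda\qquad\text{weakly as } n\to\infty.$$
\end{theorem}

Weak convergence is tested on the space $C_c$ of continuous functions with compact support. Equivalently, $|P_n\cap W|/d_n\to s\lambda(W)$ for all relatively compact open sets $W$ with $\lambda(\partial W)=0$. This is the convergence established in \cite{Dinh}, where the limit is computed on small balls. The reformulation by open sets is worded there without relative compactness. For unbounded $W$ it would require an estimate at infinity, which is given neither there nor here.

Suppose that $G$ is semi-simple, $K$ is maximal compact and $\Gamma$ is irreducible. The correspondence $T$ attached to $\Gamma g\Gamma$ is called {\it exterior} when $\Gamma$ and $g$ generate a dense subgroup of $G$. The iterates of its lift are then equidistributed by a theorem of Clozel-Otal \cite{ClozelOtal}, in the form recalled in \cite[Section 1]{Dinh}. This gives Dinh's application to periodic points.

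\begin{corollary}
If $T$ is exterior of degree $d$, the counting measure of the isolated fixed points of $T^n$, divided by $d^n$, converges weakly to $s\lambda$.
\end{corollary}

Dinh's proof studies the set of elements of $G$ having exactly one fixed point in a small convex ball. He shows that this set is subanalytic, so that its boundary is negligible, and he recovers the limit measure from its values on balls. For semi-simple $G$, Tayou-Tholozan \cite{TayouTholozan} later proved a general equidistribution theorem for transverse intersections, using o-minimality, and applied it to fixed points of Hecke correspondences. For sequences satisfying the hypothesis of Theorem \ref{th_main}, see Clozel-Oh-Ullmo \cite{ClozelOhUllmo} and Eskin-Oh \cite{EskinOh}.

The proof in Section \ref{section_proof} transports a test function from $\widetilde X$ to $G$ and applies the hypothesis to it, at a single point of $\widehat X$. It uses no analytic structure, no description of the fixed point sets, no computation of differentials and no volume estimate for balls. Several ingredients come from earlier work. The reduction to counting elements of $G$, the incidence set $I$ below and the use of geodesics of fixed points are in \cite{Dinh}. Pulling back and pushing forward along two projections is the viewpoint of \cite{TayouTholozan}. Discarding non-transverse points by Sard's theorem is a standard device, and the argument near a regular value is the one in Milnor \cite[\S1]{Milnor}. Section \ref{section_constant}, which is not needed for the theorem, gives the value of $s$.

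\section{Proof of the main result} \label{section_proof}

For $g\in G$, let $\Iso(g)$ be the set of isolated fixed points of $g$ in $\widetilde X$. For $f\in C_c(\widetilde X)$, define a function on $G$ by
$$f^\sharp(g):=\sum_{x\in\Iso(g)}f(x).$$

\begin{lemma} \label{lemma_riemann}
The function $f^\sharp$ is bounded, has compact support and is continuous at almost every point of $G$.
\end{lemma}

\proof
Let $C$ be the support of $f$. Give $\widetilde X$ a $G$-invariant Riemannian metric. By homogeneity, there is $\rho>0$ such that any two points at distance less than $\rho$ are joined by a unique shortest geodesic. If $g$ fixes two such points, it fixes this geodesic pointwise. So an open ball of radius $\rho/2$ contains at most one point of $\Iso(g)$. Covering $C$ by $N$ such balls, we get $|f^\sharp|\leq N\max|f|$.

Consider now
$$I:=\{(g,x)\in G\times\widetilde X:\ gx=x\}$$
and the projection $p:I\to G$. The set $I$ is the preimage of the diagonal under the submersion $(g,x)\mapsto(gx,x)$, so it is a manifold of the same dimension as $G$. Since $K$ is compact, $G$ acts properly on $\widetilde X$, and $I_C:=I\cap(G\times C)$ is compact. The function $f^\sharp$ vanishes outside the compact set $p(I_C)$.

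By Sard's theorem \cite[\S\S2--3]{Milnor}, almost every $g_0\in G$ is a regular value of $p$. For such a $g_0$, the map $p$ is a local diffeomorphism at each point of the compact set $p^{-1}(g_0)\cap I_C$. This set is therefore finite, possibly empty, and its points have disjoint open neighbourhoods $U_j\subset I$ on which $p$ has smooth inverses $g\mapsto(g,x_j(g))$. The compact set $p(I_C\setminus\bigcup U_j)$ does not contain $g_0$. So, for $g$ near $g_0$, all the fixed points of $g$ in $C$ are among the $x_j(g)$. These points are distinct, and they are isolated because $p$ is injective on $U_j$. Hence $f^\sharp(g)=\sum_jf(x_j(g))$ near $g_0$, and $f^\sharp$ is continuous there.
\endproof

For a compactly supported function $u$ on $G$ or on $\widetilde X$, define $u_\Gamma$ on the quotient by $u_\Gamma(\Gamma x):=\sum_{\gamma\in\Gamma}u(\gamma x)$. By a partition of unity, each element of $C_c(X)$ has the form $f_\Gamma$ with $f\in C_c(\widetilde X)$.

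\begin{lemma} \label{lemma_unfold}
Let $T$ be given by the cosets $\Gamma h_1,\ldots,\Gamma h_d$, and let $P$ be its family of isolated fixed points, listed with multiplicity. Then for $f\in C_c(\widetilde X)$,
$$\sum_{a\in P}f_\Gamma(a)=\sum_{i=1}^d\sum_{\gamma\in\Gamma}f^\sharp(\gamma h_i).$$
\end{lemma}

\proof
Let $x\in\widetilde X$. The branch $\tau_i$ fixes $\Gamma x$ exactly when $\gamma h_ix=x$ for some $\gamma\in\Gamma$. This $\gamma$ is unique since $\Gamma$ acts freely, and the covering $\widetilde X\to X$ identifies $\gamma h_i$ near $x$ with $\tau_i$ near $\Gamma x$. So the multiplicity of $\Gamma x$ in $P$ is the number of pairs $(i,\gamma)$ with $x\in\Iso(\gamma h_i)$. Multiply by $f(x)$ and sum over $x\in\widetilde X$. Only finitely many terms are non-zero, by the proof of Lemma \ref{lemma_riemann} and the discreteness of $\Gamma$.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_main}.}
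Let $\Gamma h_{n,i}$, $1\leq i\leq d_n$, be the cosets defining $T_n$, and consider on $G$ the positive measures
$$\nu_n:={1\over d_n}\sum_{i=1}^{d_n}\sum_{\gamma\in\Gamma}\delta_{\gamma h_{n,i}}.$$
For $u\in C_c(G)$, the hypothesis at the point $\Gamma\in\widehat X$ gives
$$\int u\,d\nu_n={1\over d_n}\sum_i u_\Gamma(\Gamma h_{n,i})\longrightarrow\int u_\Gamma\,d\widehat\lambda=\int_Gu\,dg.$$
By Lemma \ref{lemma_riemann} and Lebesgue's criterion, $f^\sharp$ is Riemann integrable: it lies between two functions of $C_c(G)$ whose integrals are arbitrarily close. So this convergence also holds for $u=f^\sharp$, and Lemma \ref{lemma_unfold} yields
$${1\over d_n}\sum_{a\in P_n}f_\Gamma(a)=\int f^\sharp\,d\nu_n\longrightarrow L(f):=\int_Gf^\sharp\,dg.$$

The functional $L$ on $C_c(\widetilde X)$ is linear and positive. It is also $G$-invariant. Indeed, $\Iso(hgh^{-1})=h\Iso(g)$ gives $(f\circ h)^\sharp(g)=f^\sharp(hgh^{-1})$ for $h\in G$, and $dg$ is invariant under conjugation. An invariant Radon measure on $G/K$ is unique up to a factor. So there is $s\geq0$ such that
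\begin{equation} \label{eq_s}
\int_Gf^\sharp(g)\,dg=s\int_Gf(gK)\,dg\qquad\text{for all } f\in C_c(\widetilde X).
\end{equation}
The right-hand side equals $s\int_Xf_\Gamma\,d\lambda$, which proves the convergence. The identity \eqref{eq_s} does not involve $\Gamma$ and is unchanged when $dg$ is rescaled. Thus $s$ depends only on $G$ and $K$.
\hfill $\square$

\begin{remark} \rm \label{rk_simple}
An isolated fixed point of an isometry is non-degenerate, since a non-zero tangent vector fixed by the differential generates a geodesic of fixed points. So the multiplicity defined in Section \ref{intro} agrees with the local intersection multiplicity of the branches with the diagonal.
\end{remark}

\section{On the constant $s$} \label{section_constant}

Write the Lie algebra of $G$ as $\mathfrak m\oplus\mathfrak k$, where $\mathfrak k$ is the Lie algebra of $K$ and $\mathfrak m$ is $\Ad(K)$-invariant. Let $dk$ be the Haar probability measure on $K$. The computation below is the one familiar from Weyl's integration formula.

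\begin{proposition} \label{prop_s}
We have
$$s=\int_K\det\big(1-\Ad(k)|_{\mathfrak m}\big)\,dk=\sum_{j\geq0}(-1)^j\dim\big(\Lambda^j\mathfrak m\big)^K.$$
In particular, $s$ is an integer.
\end{proposition}

\proof
Choose a ball $B$ about $0$ in $\mathfrak m$ on which $v\mapsto e^vK$ is a chart of $\widetilde X$. Normalize the Lebesgue measure $dv$ so that $dg=dv\,dk$ at the identity. For $f$ supported in this chart,
$$\int_Gf(gK)\,dg=\int_Bf(e^vK)\,w(v)\,dv,$$
where $w$ is continuous and $w(0)=1$.

Over the chart, $I$ is parametrized by $(v,k)\mapsto(e^vke^{-v},e^vK)$. Let $J(v,k)$ be the absolute Jacobian of $(v,k)\mapsto e^vke^{-v}$. All the fixed points of a regular value of $p$ are isolated. So the change of variables formula with multiplicities gives
$$\int_Gf^\sharp\,dg=\int_B\int_Kf(e^vK)\,J(v,k)\,dk\,dv.$$
By \eqref{eq_s} and continuity, $s=\int_KJ(0,k)\,dk$.

After left translation, the differential of $(v,k)\mapsto e^vke^{-v}$ at $(0,k)$ is
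$$(\xi,\eta)\in\mathfrak m\oplus\mathfrak k\longmapsto(\Ad(k^{-1})-1)\xi+\eta.$$
The map $A:=\Ad(k)|_{\mathfrak m}$ is orthogonal for an invariant inner product, so $|\det A|=1$ and $\det(1-A)\geq0$. Hence $J(0,k)=\det(1-A)$, which is the first formula. The second follows from $\det(1-A)=\sum(-1)^j\operatorname{tr}\Lambda^jA$, because the mean of a character of $K$ is the dimension of the space of invariant vectors.
\endproof

For $G={\rm PSL}(2,\R)$ and $K={\rm SO}(2)$, the constant is the mean of $2-2\cos\theta$. We recover the value $s=2$ noted in \cite{Dinh}.

When $G$ is compact and $\Gamma$ is trivial, any finite list of elements of $G$ defines a modular correspondence. This is the setting of the equidistributed words of Arnold-Krylov \cite{ArnoldKrylov} and Guivarc'h \cite{Guivarch}, considered in \cite[Section 3]{Dinh}. Here almost every $g$ has only isolated fixed points, and each has index $+1$ by Remark \ref{rk_simple} and the inequality $\det(1-A)\geq0$. As $g$ is homotopic to the identity, the Lefschetz formula and \eqref{eq_s} with $f=1$ show that $s$ is the Euler characteristic of $G/K$.

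\small

\begin{thebibliography}{99}

\bibitem{ArnoldKrylov}
Arnold, V. I.; Krylov, A. L.
Uniform distribution of points on a sphere and certain ergodic properties of solutions of linear ordinary differential equations in a complex domain.
{\it Dokl. Akad. Nauk SSSR} {\bf 148} (1963), 9-12.

\bibitem{ClozelOhUllmo}
Clozel, L.; Oh, H.; Ullmo, E.
Hecke operators and equidistribution of Hecke points.
{\it Invent. Math.} {\bf 144} (2001), 327-351.

\bibitem{ClozelOtal}
Clozel, L.; Otal, J.-P.
Unique ergodicit\'e des correspondances modulaires.
{\it Essays on geometry and related topics}, 205-216, Monogr. Enseign. Math. {\bf 38}, Geneva, 2001.

\bibitem{Dinh}
Dinh, T.-C.
Equidistribution of periodic points for modular correspondences.
arXiv:1011.0529 (2010).

\bibitem{EskinOh}
Eskin, A.; Oh, H.
Ergodic theoretic proof of equidistribution of Hecke points.
{\it Ergodic Theory Dynam. Systems} {\bf 26} (2006), 163-167.

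\bibitem{Guivarch}
Guivarc'h, Y.
G\'en\'eralisation d'un th\'eor\`eme de von Neumann.
{\it C. R. Acad. Sci. Paris S\'er. A-B} {\bf 268} (1969), A1020-A1023.

\bibitem{Milnor}
Milnor, J.
{\it Topology from the differentiable viewpoint.}
University Press of Virginia, Charlottesville, 1965.

\bibitem{TayouTholozan}
Tayou, S.; Tholozan, N.
Equidistribution of Hodge loci II.
arXiv:2103.15717 (2021).

\end{thebibliography}
\end{document}
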